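\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\done}{\hfill$\Box$\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The non-randomized Skorokhod embedding problem for Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which laws can be embedded in a Borel right process by a stopping time of its natural filtration. We prove that randomization after time zero can always be removed, without increasing the occupation measure, if and only if the position of the process does not reveal its past. Under this condition we solve the embedding problem for arbitrary target laws: the only obstruction to derandomizing an embedding is an inequality for expected numbers of visits to thin sets. This removes both transience and Hunt's hypothesis (H) from the theorem of Falkner and Fitzsimmons.\\
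We deduce analytic criteria for transient processes, for recurrent processes and for embeddings with finite mean. They apply, for every initial law, to all L\'evy processes in $\re^d$ with a Gaussian part or an infinite L\'evy measure, for which we also describe all joint laws of $(T,X_T)$. Further applications concern Az\'ema's martingale and Brownian functionals.
\end{abstract}
\noindent 2020 Mathematics Subject Classification: \textit{60G40, 60J40, 60J45, 60G51}

\section{Introduction}
\label{sec:intro}

Given a process $X$ with initial law $\mu$ and a target law $\nu$, the \emph{Skorokhod embedding problem} asks for a stopping time $T$ with $X_T\sim\nu$. Skorokhod's solution for Brownian motion \cite{Sk} uses a random variable independent of the path. Later solutions, such as those of Root \cite{Root} and of Az\'ema and Yor \cite{AY}, use the path alone. Such stopping times are called \emph{natural}, or non-randomized. The history of the subject is told in Ob\l\'oj's survey \cite{Osurvey}.

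For randomized stopping times, Rost \cite{Rost} settled the problem for general Markov processes. For natural ones there are two groups of results. The first consists of constructions. Bertoin and Le Jan \cite{BLJ} treated Hunt processes started at a regular recurrent point. Ob\l\'oj and Yor \cite{OY} obtained a randomized embedding for Az\'ema's martingale, and Ob\l\'oj \cite{O}, whose paper is our starting point, removed the randomization for a large class of functionals of excursions. D\"oring, Gonon, Pr\"omel and Reichmann \cite{DGPR} treated real L\'evy processes when $\mu$ and $\nu$ have positive and sufficiently regular densities. They expressed the belief that their criterion, a Poisson equation, holds for much more general Markov processes.

The second group is potential-theoretic. Following Falkner \cite{F81,F83}, Falkner and Fitzsimmons \cite{FF} proved what remains, to our knowledge, the most general characterization. Let $X$ be a \emph{transient} right process, with potential kernel $U$, which satisfies \emph{Hunt's hypothesis} (H): semipolar sets are polar. Then a natural embedding exists if and only if
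\begin{equation}\label{eq:FF}
\nu U\le \mu U,\quad\textrm{and for some set $C$,}\quad \nu(B)=\mu(B\cap C)\ \textrm{ for all polar }B.
\end{equation}
Without (H), Gassiat, Oberhauser and Zou \cite{GOZ} gave a sufficient condition for transient processes in duality with transition densities. Hypothesis (H) excludes a good deal. It fails for Az\'ema's martingale, for subordinators with drift and for every space-time process $(t,X_t)$. Sun \cite{Sun} has recently shown that it can fail even for a driftless subordinator.

In this paper we dispense with both transience and (H). Some assumption has to remain, since uniform motion from a fixed point can only be stopped at a fixed place. We identify that assumption exactly: the position of the process should not reveal its past. We call initial laws with this property \emph{forgetful}. We prove that randomization after time zero can always be removed if and only if $\mu$ is forgetful. We then show that randomization at time zero can be removed precisely when thin sets are visited often enough. Under (H) every law is forgetful and, in the transient case, our criterion reduces to (\ref{eq:FF}). When (H) fails, (\ref{eq:FF}) is no longer sufficient.

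The idea that a non-atomic source of information can stand in for randomization goes back to Dvoretzky, Wald and Wolfowitz \cite{DWW}. For stopping times, Dudley and Gutmann \cite{DG} prescribed the law of $T$ alone, and density results for natural stopping times are proved in \cite{BL,BNS}. Here the law of $X_T$ must be matched exactly, and decisions are taken arbitrarily close to time zero, where no randomness is yet available. We deal with this by successive corrections on smaller and smaller scales. At time zero we cut trajectories at well chosen visits and exchange the pieces. The visits are found by combining Kellerer's duality theorem \cite{Ke} with a dual optional projection. Kellerer's theorem was brought to the embedding problem by Beiglb\"ock, Cox and Huesmann \cite{BCH}, and our counting measure is the analogue of the exit frequencies of Lov\'asz and Winkler \cite{LW}.

Section \ref{sec:setup} fixes the notation and introduces forgetful laws. The main results, Theorems \ref{thm:pure}, \ref{thm:main} and \ref{thm:criteria}, are stated in Section \ref{sec:main}. Section \ref{sec:levy} applies them to L\'evy processes, and Section \ref{sec:azema} to Az\'ema's martingale and Brownian functionals. Section \ref{sec:memory} discusses laws which are not forgetful. The main proofs are in Section \ref{sec:proofs}.

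\section{Notation and basic setup}
\label{sec:setup}

\subsection{The process and its thin sets}

We refer to \cite{BG,Sharpe} for Markov processes and to \cite{DM} for the general theory. Throughout, $X=(X_t,\p_x)$ is a Borel right process with semigroup $(P_t)$ and infinite lifetime; a cemetery, if there is one, is treated as an ordinary absorbing state. The state space $E$ is a Borel subset of a compact metric space. Paths are right-continuous in $E$ and have left limits in the larger space, which is no restriction in view of the Ray--Knight compactification. We realize $X$ on the corresponding Skorokhod space $\Omega$, with shifts $\theta_t$ and raw filtration $(\F^0_t)$. We assume neither duality nor quasi-left-continuity. Measures are positive, $\mu|_B$ is the restriction of $\mu$ to $B$, and $\p_\mu=\int\mu(dx)\p_x$.

For a Borel set $B$ let $T_B=\inf\{t>0:X_t\in B\}$. A point $x$ is \emph{regular} for $B$ if $\p_x(T_B=0)=1$. The set is \emph{thin} if it has no regular point, and \emph{polar} if $\p_x(T_B<\infty)=0$ for all $x$. Hypothesis (H) says that thin sets are polar. A compact set is thin as soon as none of its own points is regular for it. The process a.s.\ spends zero time in a given thin set. For $q\ge0$ put
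$$
U^q(x,B)=\e_x\int_0^\infty \mathrm{e}^{-qt}\ind_B(X_t)\,dt,\qquad
N^q(x,B)=\e_x\sum_{t\ge0}\mathrm{e}^{-qt}\ind_B(X_t),
$$
and $U=U^0$, $N=N^0$. Thus $N(x,B)\in[0,\infty]$ is the expected \emph{number} of visits to $B$, time zero included. Such sums are universally measurable by the projection theorem.

\subsection{Natural and randomized stopping times}

Fix an initial law $\mu$. A stopping time is \emph{natural} if it is a stopping time of $(\F_t)$, the usual $\p_\mu$-augmentation of $(\F^0_t)$. It is \emph{randomized} if it is a stopping time of $(\G_t)$, the usual augmentation of $(\sigma(\xi)\vee\F^0_t)$, where $\xi$ is independent of $X$ and takes values in a standard Borel space. We may always add further independent coordinates to $\xi$. The process is strong Markov for $(\G_t)$. To a randomized $S$ we attach three measures:
\begin{gather*}
\mu P_S(B)=\p_\mu(X_S\in B,\,S<\infty),\qquad
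\mu U_S(B)=\e_\mu\int_0^S\ind_B(X_t)\,dt,\\
\mu N_S(B)=\e_\mu\,\#\{t\in[0,S):X_t\in B\}.
\end{gather*}
An \emph{embedding} of $\nu$ is an a.s.\ finite $S$ with $\mu P_S=\nu$. We say that a finite stopping time $T$ \emph{replaces} a finite stopping time $S$ if
\begin{equation}\label{eq:replace}
\mu P_T=\mu P_S\quad\textrm{and}\quad \mu U_T\le\mu U_S .
\end{equation}
In particular $\e_\mu T\le \e_\mu S$. The inequality in (\ref{eq:replace}) forbids the trivial device of letting a recurrent process run for a while in order to collect randomness. If $\mu U$ is $\sigma$-finite it is automatic, since $\mu U=\mu U_S+\mu P_SU$.

We will use Rost's theorem \cite{Rost} (see \cite{Fi} for right processes) in the following form. \emph{Let $q\ge0$ and let $\mu,\nu$ be finite measures such that $\mu U^q$ is $\sigma$-finite and $\nu U^q\le\mu U^q$. Then there is a randomized stopping time $S$ with $\e_\mu[\mathrm{e}^{-qS}f(X_S);S<\infty]=\nu(f)$ for all Borel $f\ge0$.}

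\subsection{Forgetful initial laws}

The \emph{past} at time $t$ is $W_t=(t,X_{t\wedge\cdot})\in\re_+\times\Omega$. A finite measure $\mu$ is called \emph{forgetful} if
\begin{equation}\label{eq:forget}
\boxed{\ \e_\mu\int_0^\infty\ind_{\{W_t=\Phi(X_t)\}}\,dt=0\quad\textrm{for every Borel }\Phi:E\to\re_+\times\Omega.\ }
\end{equation}
So an observer who sees only the position has no chance of guessing both the elapsed time and the route. Restrictions of a forgetful measure are forgetful. If $\delta_x$ is forgetful for $\mu$-a.e.\ $x$, so is $\mu$. The converse is false: for uniform motion on $\re$, a law is forgetful exactly when it has no atoms (see Section \ref{sec:memory}).

A convenient sufficient condition is
\begin{equation}\label{eq:bridge}
\p_x\big(W_t=\Phi(X_t)\big)=0\quad\textrm{for all }x\in E,\ t>0\textrm{ and Borel }\Phi .
\end{equation}
By Fubini's theorem, (\ref{eq:bridge}) makes every initial law forgetful, both for $X$ and for its space-time process.

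\begin{proposition}\label{prop:examples}
(a) If $x$ is regular for $\{x\}$, then $\delta_x$ is forgetful. In fact $\e_x\int_0^\infty\ind_{\{h(X_t)=t\}}dt=0$ for every Borel $h:E\to\re$.\\
(b) If $P_t(x,\cdot)\ll m$ for all $x$ and $t>0$, where $m$ is $\sigma$-finite and has no atoms, then (\ref{eq:bridge}) holds.
\end{proposition}
\pf (a) Let $L$ be the continuous local time at $x$. The measure $\ell(ds)=\e_x[dL_s]$ is $\sigma$-finite and has no atoms. By the strong Markov property,
$$
\e_x\int_0^\infty L_t\ind_{\{h(X_t)=t\}}\,dt=\e_x\int_0^\infty du\int \ell(ds)\,\ind_{\{h(X_u)=s+u\}}=0 .
$$
It remains to recall that $L_t>0$ for all $t>0$, $\p_x$-a.s.

(b) The law of $(X_{t/2},X_t)$ is absolutely continuous with respect to $m\otimes m$, so it does not charge the graph of a Borel function of $X_t$.\done

\section{Main results}
\label{sec:main}

\subsection{Randomization after time zero}

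By Blumenthal's zero-one law, a natural stopping time satisfies
\begin{equation}\label{eq:zeroone}
\p_\mu(S=0\,|\,X_0)\in\{0,1\}\quad\textrm{a.s.}
\end{equation}
Our first theorem says when this is the only restriction that matters.

\begin{theorem}\label{thm:pure}
For a probability measure $\mu$ on $E$ the following are equivalent:\\
(i) $\mu$ is forgetful;\\
(ii) under $\p_\mu$, every finite randomized stopping time which satisfies (\ref{eq:zeroone}) can be replaced by a natural one.
\end{theorem}

\subsection{The embedding theorem}

Given two finite measures $\mu,\nu$, let $D$ be the Borel set on which the initial measure exceeds the target, defined with any version of the densities:
$$
D=\Big\{\frac{d\mu}{d(\mu+\nu)}>\frac{d\nu}{d(\mu+\nu)}\Big\}.
$$

\begin{theorem}\label{thm:main}
Let $\mu,\nu$ be probability measures on $E$, with $\mu$ forgetful. There is a natural embedding of $\nu$ if and only if there is a randomized embedding $S$ such that
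\begin{equation}\label{eq:count}
\mu(K)\le\mu N_S(K)\quad\textrm{for every compact thin set }K\subset D .
\end{equation}
Every such $S$ can be replaced by a natural stopping time. If $\mu\wedge\nu$ charges no thin set, then every randomized embedding satisfies (\ref{eq:count}).
\end{theorem}

In the three cases of main interest, $S$ can be eliminated from the criterion.

\begin{theorem}\label{thm:criteria}
Let $\mu,\nu$ be probability measures on $E$, with $\mu$ forgetful.\smallskip\\
\emph{(a) Transient case.} Suppose that $\mu U$ is $\sigma$-finite. There is a natural embedding of $\nu$ if and only if $\nu U\le\mu U$ and
\begin{equation}\label{eq:transient}
\mu(K)+\nu N(K)\le\mu N(K)\quad\textrm{for every compact thin }K\subset D.
\end{equation}
\emph{(b) Recurrent case.} Suppose that every non-polar Borel set is hit a.s.\ from every point. There is a natural embedding of $\nu$ if and only if
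\begin{equation}\label{eq:recurrent}
\nu(B)=\mu(B\setminus D)\quad\textrm{for every polar Borel set }B.
\end{equation}
\emph{(c) Finite mean.} Let $X$ be arbitrary. There is a natural embedding $T$ of $\nu$ with $\e_\mu T<\infty$ if and only if some finite measure $H$ satisfies
\begin{gather}
H+\nu U^1=(\mu+H)U^1,\label{eq:poisson}\\
\mu(K)+\nu N^1(K)\le(\mu+H)N^1(K)\quad\textrm{for every compact thin }K\subset D.\label{eq:poissoncount}
\end{gather}
One can then take $\mu U_T\le H$. If $\mu\wedge\nu$ charges no thin set, (\ref{eq:poissoncount}) can be dropped.
\end{theorem}

\noindent\textbf{Some remarks about Theorems \ref{thm:main} and \ref{thm:criteria}}

\emph{Condition (\ref{eq:count}) has a simple meaning. On $D$ the target has no room for all of the initial mass, so a natural stopping time must let all of it leave. These departures alone contribute $\mu(K)$ visits to $K$. The necessity assertions hold for every $\mu$, forgetful or not.}

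\emph{For $f=U^1g$ with $g$ bounded, write $\mathcal{A}f=f-g$ for the generator. Then (\ref{eq:poisson}) reads $H(\mathcal{A}f)=\nu(f)-\mu(f)$, which is the Poisson equation $\mathcal{A}^*H=\nu-\mu$. Part (c) thus gives the extension to general Markov processes anticipated in \cite{DGPR}, together with the correction (\ref{eq:poissoncount}) needed for general measures.}

\emph{Ob\l\'oj \cite{O} asks that an embedding be minimal. The argument of Monroe \cite[Prop.~2]{Mo} uses only right-continuity, and shows that below each natural embedding lies one which is minimal among natural stopping times. So $T$ can be taken minimal throughout.}

\subsection{Links with Hunt's hypothesis}

\begin{proposition}\label{prop:H}
(a) If $\mu$ is not forgetful, then $\p_\mu(X_a\in K)>0$ for some $a>0$ and some compact thin $K$. In particular, under (H) every initial law is forgetful.\\
(b) Suppose that $Ug$ is bounded for some Borel $g>0$ and that (H) fails. Then there are probability measures $\mu,\nu$ which satisfy (\ref{eq:FF}) but admit no natural embedding.
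\end{proposition}
The proof is in Section \ref{sec:proofH}. Under (H) we have $N(\cdot,K)=\ind_K$ for thin $K$, so (\ref{eq:transient}) says that $\nu$ charges no polar subset of $D$. Now $\nu\ge\mu$ off $D$, and any embeddable $\nu$ satisfies $\nu\le\mu$ on polar sets. Hence (\ref{eq:transient}) becomes (\ref{eq:FF}) with $C=E\setminus D$. For Borel right processes and probability targets we thus recover the theorem of \cite{FF}.\smallskip

\noindent\textbf{Example.} Let $X$ be space-time Brownian motion and $\gamma_t$ the centered normal law of variance $t$. For $a,p\in[0,1]$ take
$$
\mu=(1-p)\,\delta_{(0,0)}+p\,\delta_1\otimes\gamma_1,\qquad \nu=a\,\delta_1\otimes\gamma_1+(1-a)\,\delta_2\otimes\gamma_2 .
$$
A randomized embedding always exists, and (\ref{eq:FF}) holds with $C=\emptyset$. If $a<p$, the thin set $\{1\}\times\re$ lies in $D$ and (\ref{eq:transient}) reads $p+a\le1$. So a natural embedding exists if and only if $a\ge p$ or $a\le 1-p$.

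\section{Applications to L\'evy processes}
\label{sec:levy}

Let $X$ be a L\'evy process in $\re^d$, with $\e_0\,\mathrm{e}^{\mathrm{i}\langle z,X_t\rangle}=\mathrm{e}^{-t\psi(z)}$, and write $\widehat\mu(z)=\int \mathrm{e}^{\mathrm{i}\langle z,x\rangle}\mu(dx)$.

\begin{proposition}\label{prop:levy}
Suppose that $X$ has a non-zero Gaussian part or an infinite L\'evy measure. Then (\ref{eq:bridge}) holds, so Theorems \ref{thm:main} and \ref{thm:criteria} apply to every initial law. In particular:\smallskip\\
(a) Suppose that $\mu\wedge\nu$ charges no thin set, for instance that it is zero or absolutely continuous. There is a natural embedding with finite mean if and only if $\widehat\mu-\widehat\nu=\psi\widehat H$ for some finite measure $H$.\smallskip\\
(b) A probability measure $\pi$ on $(0,\infty)\times\re^d$ is the $\p_0$-law of $(T,X_T)$ for a natural stopping time $T$ if and only if
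\begin{equation}\label{eq:joint}
\int_{(0,t]\times\re^d}\pi(ds,dx)\,P_{t-s}(x,\cdot)\le P_t(0,\cdot)\quad\textrm{for all }t>0 .
\end{equation}
\end{proposition}
\pf Cut $[0,t]$ into $n$ equal intervals. Let $X^1,\dots,X^n$ be the paths from $x$ obtained by permuting cyclically the $n$ blocks of increments. Each has the law of $X$ on $[0,t]$, and all end at $X_t$. The increments of $X$ have no atoms \cite[Thm.~27.4]{Sato}, so the values $X^j_{t/n}$ are a.s.\ distinct. Hence at most one of the $n$ paths is given by $\Phi(X_t)$. The probability in (\ref{eq:bridge}) is therefore at most $1/n$, for every $n$.

Part (a) is the Fourier transform of (\ref{eq:poisson}). A thin set $B$ is Lebesgue-null because $|B|=\int U^1(x,B)dx=0$. In (b), the left side of (\ref{eq:joint}) must equal $\p_0(X_t\in\cdot\,,T\le t)$, which gives necessity. Conversely, (\ref{eq:joint}) implies Rost's condition for the space-time process started at $(0,0)$. Theorem \ref{thm:main} applies to this process, and $\delta_{(0,0)}\wedge\pi=0$.\done

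Part (a) extends the criterion of \cite{DGPR} to all dimensions and removes its assumptions on densities. For a compound Poisson process without drift every point is regular for itself. Every law is then forgetful and only the empty set is thin, so every embedding can be replaced by a natural one. Compound Poisson processes with drift are considered in Section \ref{sec:memory}.

\section{Applications to the Az\'ema martingale and Brownian functionals}
\label{sec:azema}

Let $(B_t)$ be a real Brownian motion from $0$, with local time $L_t$ at zero and last zero $g_t$ before $t$. Az\'ema's martingale is $sgn(B_t)\sqrt{t-g_t}$. It is a Markov process, and we allow it any initial law.

\begin{proposition}\label{prop:azema}
Every finite randomized stopping time can be replaced by a natural one in each of the following cases:\\
(a) $X$ is arbitrary and starts from a point which is regular for itself;\\
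(b) $X$ is Az\'ema's martingale and its initial law has no atoms outside $0$.
\end{proposition}
\pf By Theorem \ref{thm:main} it suffices that $\mu$ be forgetful and charge no compact thin set. In case (a) this follows from Proposition \ref{prop:examples}.

In case (b) we may work with the signed age $sgn(B_t)(t-g_t)$. Started outside $0$, it moves away from $0$ at unit speed until it jumps to $0$ at a time $\tau$. A compact thin set does not contain $0$, and each of its points is isolated on the outer side. It is therefore countable and $\mu$-null. Times after $\tau$ contribute nothing to (\ref{eq:forget}), by Proposition \ref{prop:examples}(a) applied conditionally on $\F_\tau$; nor do paths started at $0$. For times before $\tau$, let $\varphi(y)$ be the starting point of the path $\Phi(y)$. Substituting $y=X_t$ bounds their contribution by $\int dy\,\mu(\{\varphi(y)\}\setminus\{0\})=0$.\done

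Case (a) covers the Markov processes of \cite{BLJ,O} and those functionals of their excursions which are themselves right processes, with no condition on the target. Several functionals can also be prescribed at once.

\begin{proposition}\label{prop:brownian}
Let $Z_t=(t,B_t,\sup_{s\le t}B_s,\inf_{s\le t}B_s,L_t,t-g_t)$. For every randomized stopping time $0<S<\infty$ there is a stopping time $T$ of the Brownian filtration such that $Z_T\sim Z_S$.
\end{proposition}
\pf The process $Z$ is a Borel right process. Fix $t>0$. Almost surely, for all small $\delta>0$, the path has no zero in $[t-\delta,t]$ and sets no new maximum or minimum there. For a given $\delta$, on this event $Z_t$ is a function of $(B_s)_{s\le t-\delta}$ and $B_t$. Given these, $B_{t-\delta/2}$ has a density. So the probability of recovering the path from $Z_t$ is zero, and Theorem \ref{thm:pure} applies.\done

Thus in an optimal embedding problem whose cost and constraints depend only on the law of $Z_T$, and whose target has no atom at $0$, a natural optimizer exists whenever a randomized one does. No regularity of the cost is needed.

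\section{Initial laws which are not forgetful}
\label{sec:memory}

Let $X$ be a real compound Poisson process with jump rate $\lambda\ge0$ and drift $v\ne0$. A law with an atom at $x$ is not forgetful, because before the first jump the past from $x$ is determined by the position. A law without atoms is forgetful. To see this, fix the jumps and substitute $y=X_t$ between consecutive jump times, as in the proof of Proposition \ref{prop:azema}(b). For a fixed starting point the problem reduces to the choice of one number.

\begin{proposition}\label{prop:cp}
Let $\lambda>0$, let $\tau$ be the first jump time and put $m_u=\p_0(X_\tau\in\cdot\,,\tau\le u)$. A law $\nu$ has a natural embedding from $\delta_0$ if and only if
$$\nu=\mathrm{e}^{-\lambda u}\delta_{vu}+m_uP_S$$
for some $u\in[0,\infty]$ and some finite randomized $S$. The first term is absent if $u=\infty$.
\end{proposition}
\pf Let $u$ be the value of a natural $T$ on the path without jumps. Then $T=u$ on $\{u<\tau\}$ and $T\ge\tau$ otherwise, and Lemma \ref{lem:pieces} below gives $S$. Conversely, $m_u$ is absolutely continuous, so it is forgetful and charges no thin set. By Theorem \ref{thm:main} we may take $S$ natural. Put $T=u$ on $\{u<\tau\}$ and $T=\tau+S\circ\theta_\tau$ otherwise.\done

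Together with Section \ref{sec:levy}, this covers every real L\'evy process started from a point. For general laws which are not forgetful no equally simple answer should be expected. The simple random walk becomes a right process when a clock is added to its state, and Cox and Ob\l\'oj \cite{CO} found a fractal structure in the set of laws which it can embed naturally and uniformly integrably.

\section{Proofs of the main results}
\label{sec:proofs}

We write $\p=\p_\mu$. The \emph{law of $Y$ on an event $A$} is the measure $\p(Y\in\cdot\,,A)$. Random variables take values in standard Borel spaces. Statements about probability measures extend to finite measures by normalization.

\subsection{Restarting at a stopping time}

A randomized stopping time is a.s.\ of the form $S=s(\xi,X)$, where $s$ is Borel and each $s(\xi,\cdot)$ is an $(\F^0_{t+})$-stopping time. For $z=(\xi,(t,w))$ put $r(z,\omega)=(s(\xi,w\oplus_t\omega)-t)^+$, where $w\oplus_t\omega$ follows $w$ on $[0,t)$ and then $\omega$. Each $r(z,\cdot)$ is an $(\F^0_{t+})$-stopping time. For any randomized stopping time $\sigma$,
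\begin{equation}\label{eq:restart}
S=\sigma+r(Z,\theta_\sigma X)\quad\textrm{on }\{\sigma\le S,\ \sigma<\infty\},\qquad Z=(\xi,W_\sigma),
\end{equation}
and $Z$ is $\G_\sigma$-measurable. Conversely, if $\sigma$ is natural and $Z'$ is $\F_\sigma$-measurable, then $\sigma+r(Z',\theta_\sigma X)$ is natural, since $\{r(Z',\theta_\sigma X)<u\}\in\F_{\sigma+u}$.

Say that $W$ is \emph{free of $Y$ on $A$} if $\p(A,\,W=\Phi(Y))=0$ for all Borel $\Phi$. This property passes to subsets of $A$. The atoms of a Borel kernel can be enumerated by countably many Borel functions. So freeness means that the conditional law of $W$ given $Y$, under $\p(\cdot\,|A)$, a.s.\ has no atoms. In that case, identifying the range of $W$ with a Borel subset of $\re$ and applying the conditional distribution function, we obtain a function of $(Y,W)$ which is uniform and independent of $Y$ under $\p(\cdot\,|A)$.

\begin{lemma}\label{lem:copy}
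Let $\sigma$ be a natural stopping time and $Y$ an $\F_\sigma$-measurable variable of which $X_\sigma$ is a function. Let $A\in\F_\sigma$ be an event on which $\sigma<\infty$ and $W_\sigma$ is free of $Y$. Let $S$ be randomized and let $C\in\G_\sigma$, with $\sigma\le S<\infty$ on $C$. Suppose that $Y$ has the same law on $A$ as on $C$. Then there is a natural $R\ge\sigma$, finite exactly on $A$, such that the law of $(Y,\theta_\sigma X,R-\sigma)$ on $A$ is the law of $(Y,\theta_\sigma X,S-\sigma)$ on $C$.
\end{lemma}
We call $R$ a \emph{copy on $A$ of $S$ on $C$}.\smallskip

\pf Take $Z$ and $r$ from (\ref{eq:restart}). Using the uniform variable just described, construct an $\F_\sigma$-measurable $Z'$ such that the law of $(Y,Z')$ on $A$ is that of $(Y,Z)$ on $C$. Put $R=\sigma+r(Z',\theta_\sigma X)$ on $A$ and $R=\infty$ elsewhere. The claim follows because, given $\G_\sigma$, the path $\theta_\sigma X$ has law $\p_{X_\sigma}$.\done

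\begin{lemma}\label{lem:pieces}
Let $R_j\le R'_j$, $j\ge0$, be randomized stopping times with $R_j'<\infty$ on $\{R_j<\infty\}$. Suppose that $\alpha=\sum_j\mu P_{R_j}$ is finite. Then there is a randomized $S'$ such that, for all Borel $F\ge0$,
$$\e_\alpha F(X,S')=\sum_j\e_\mu\big[F(\theta_{R_j}X,R'_j-R_j);\,R_j<\infty\big].$$
\end{lemma}
\pf Write $R'_j=R_j+r_j(Z_j,\theta_{R_j}X)$ by (\ref{eq:restart}). Sum over $j$ the laws of $(X_{R_j},j,Z_j)$ on $\{R_j<\infty\}$, and disintegrate the sum as $\alpha(dx)k(x;dj,dz)$. Under $\p_\alpha$, draw $(j,z)$ from $k(X_0;\cdot)$ by independent randomization and put $S'=r_j(z,X)$. The identity is the strong Markov property at each $R_j$.\done

\subsection{Exit times from small cells}
\label{sec:cells}

For an open set $V\subset E$ let $\sigma^V=\inf\{t\ge0:X_t\notin\overline V\}$. Then $\sigma^V>0$ if $X_0\in V$, and
\begin{equation}\label{eq:terminal}
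\sigma^V=t+\sigma^V\circ\theta_t\quad\textrm{on }\{t\le\sigma^V\}.
\end{equation}

\begin{lemma}\label{lem:free}
Let $\mu$ be forgetful and $\sigma=\sigma^V$. Then $W_\sigma$ is free of $X_\sigma$ on $\{X_0\in V,\ \sigma<\infty\}$.
\end{lemma}
\pf Suppose that $G=\{X_0\in V,\,\sigma<\infty,\,W_\sigma=\Phi(X_\sigma)\}$ has positive probability. For $\omega\in\Omega$ let $\Psi(\omega)$ be the past $\Phi(X_\sigma(\omega))$ with its last $\sigma(\omega)$ units of time removed, and give it a fixed value when this makes no sense. By (\ref{eq:terminal}), on $G$ we have $W_t=\Psi(\theta_tX)$ for all $t<\sigma$. Let $k(y,\cdot)$ be the $\p_y$-law of $\Psi$. The Markov property gives
$$0<\e\int_0^\infty\ind_{\{W_t=\Psi(\theta_tX)\}}dt=\e\int_0^\infty k(X_t,\{W_t\})\,dt .$$
Enumerating the atoms of $k(y,\cdot)$ by Borel functions $\Phi_i(y)$, we contradict (\ref{eq:forget}).\done

For each $n$ choose a countable family of disjoint open \emph{cells}, of diameter at most $1/n$ and with $\mu$-null boundaries, whose union carries $\mu$. Let each family refine the previous one. Let $V_n$ be the cell of level $n$ which contains $X_0$, and put
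$$\sigma_n=\sigma^{V_n},\qquad Y_n=(V_n,X_{\sigma_n}).$$
The $\sigma_n$ are strictly positive natural stopping times. They decrease to $J=\inf\{t:X_t\ne X_0\}$. By (\ref{eq:terminal}),
\begin{equation}\label{eq:nested}
V_n\textrm{ and }\sigma_n-\sigma_{n+1}\textrm{ are functions of }(V_{n+1},\theta_{\sigma_{n+1}}X)\textrm{ on }\{\sigma_{n+1}<\infty\}.
\end{equation}
If $\mu$ is forgetful, Lemma \ref{lem:free} shows that $W_{\sigma_n}$ is free of $Y_n$ on $\{\sigma_n<\infty\}$.

A point $x$ is \emph{instantaneous} if $J=0$, $\p_x$-a.s. Otherwise it is \emph{holding}. Then $J$ is exponential with some rate $\lambda(x)\in[0,\infty)$ and, if $\lambda(x)>0$, independent of $X_J$. Holding points are regular for themselves.

\begin{lemma}\label{lem:memory}
If $\mu$ is not forgetful, there are $n$, $u>0$ and a Borel $\Phi$ such that the event
$$G=\{X_0\textrm{ is instantaneous},\ \sigma_n<\infty,\ W_{\sigma_n+u}=\Phi(X_{\sigma_n+u})\}$$
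has positive probability.
\end{lemma}
\pf Take $\Phi$ for which (\ref{eq:forget}) fails. By Proposition \ref{prop:examples}(a), holding starting points contribute nothing to the integral. From instantaneous ones $\sigma_n\downarrow0$, so for some $n$ the times $t>\sigma_n$ make a positive contribution. Write $t=\sigma_n+u$ and apply Fubini's theorem.\done

\subsection{Proof of Theorem \ref{thm:pure}}

\textbf{(i) implies (ii).} We may split $\mu$ according to a finite Borel partition of $E$ and treat the parts separately. Where $S=0$ we take $T=0$. It remains to treat $S>0$, with $\mu$ carried either by holding points or by instantaneous points.\smallskip

\emph{Holding points.} If $\lambda(X_0)=0$ take $T=0$. So assume $\lambda>0$. Let $s_x$ be the value of $s(\xi,\cdot)$ on the constant path $x$. Under $\p_x$ we have $S\wedge J=s_x\wedge J$ and $\{J\le S\}=\{J\le s_x\}$, and $s_x$, $J$, $X_J$ are independent. Define $t(x)\in[0,\infty]$ by $\p_x(J\le t(x))=\p_x(J\le S)$. Then
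$$\e_x[t(x)\wedge J]=\p_x(J\le S)/\lambda(x)=\e_x[S\wedge J].$$
The variable $Y=X_J$ has the same law on $A=\{J\le t(X_0)\}$ as on $C=\{J\le S\}$. Also $W_J$ is free of $Y$, because $J$ has a density given $(X_0,X_J)$. Let $R$ be a copy on $A$ of $S$ on $C$, at time $J$. Put $T=R$ on $A$ and $T=t(X_0)$ elsewhere. This natural stopping time stops the same mass as $S$ before $J$ and spends the same mean time at the starting point. From $J$ on it copies $S$. Hence it replaces $S$.\smallskip

\emph{Instantaneous points.} Now $\sigma_n\downarrow0$. Put $C_n=\{\sigma_n\le S\}$. As $S>0$, after passing to a subsequence of the levels we have $\sum_n\p(C_n^c)<\infty$. If $\sigma_n\le R<\infty$ on an event $A$, define the pair of measures
$$\Sigma_n(R,A)=\Big(\p(X_R\in\cdot\,,A),\ \e\Big[\int_{\sigma_n}^R\ind_{\{X_t\in\cdot\}}dt;\,A\Big]\Big).$$
It is additive in $A$. We construct events $A_n\in\F_{\sigma_n}$ and natural stopping times $T_n\ge\sigma_n$, finite exactly on $A_n$, such that
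\begin{gather}
Y_n\textrm{ has the same law on }A_n\textrm{ as on }C_n,\qquad \Sigma_n(T_n,A_n)=\Sigma_n(S,C_n),\label{eq:ind}\\
\p(T_{n+1}\neq T_n)\le2\,\p(C_n^c).\label{eq:cauchy}
\end{gather}
On $\{\sigma_n<\infty\}$ there is an $\F_{\sigma_n}$-measurable uniform variable independent of $Y_n$. Comparing it with the conditional probability of $C_n$ given $Y_n$, we obtain, for every $n$, an event $A_n$ with the first property in (\ref{eq:ind}). Let $T_1$ be a copy on $A_1$ of $S$ on $C_1$, at time $\sigma_1$.

Suppose that $T_n$ has been constructed. Let $R$ be a copy on $A_{n+1}$ of $S$ on $C_{n+1}$, at time $\sigma_{n+1}$, and put
$$A'=A_{n+1}\cap\{\sigma_n\le R\}\in\F_{\sigma_n}.$$
By (\ref{eq:nested}), the law of $(Y_n,\theta_{\sigma_n}X,R-\sigma_n)$ on $A'$ is that of $(Y_n,\theta_{\sigma_n}X,S-\sigma_n)$ on $C_n$. Therefore $\Sigma_n(R,A')=\Sigma_n(T_n,A_n)$, and $Y_n$ has the same law on $A'$ as on $A_n$. Subtracting the common part, we see that $Y_n$ has the same law on $A'\setminus A_n$ as on $A_n\setminus A'$. Let $R'$ be a copy on $A'\setminus A_n$ of $T_n$ on $A_n\setminus A'$, at time $\sigma_n$. Define
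$$
T_{n+1}=T_n\ \textrm{ on }A'\cap A_n,\qquad T_{n+1}=R'\ \textrm{ on }A'\setminus A_n,\qquad T_{n+1}=R\ \textrm{ off }A'.
$$
This is a natural stopping time. Indeed, the first two events belong to $\F_{\sigma_n}$ and the values on them are at least $\sigma_n$, while off $A'$ either $R<\sigma_n$ or $R=\infty$. Moreover,
$$\Sigma_n(T_{n+1},A')=\Sigma_n(T_n,A'\cap A_n)+\Sigma_n(T_n,A_n\setminus A')=\Sigma_n(R,A').$$
Since $T_{n+1}$ differs from $R$ only on $A'$, where both are at least $\sigma_n$, we get
$$\Sigma_{n+1}(T_{n+1},A_{n+1})=\Sigma_{n+1}(R,A_{n+1})=\Sigma_{n+1}(S,C_{n+1}).$$
This is (\ref{eq:ind}) at level $n+1$. Finally $\p(A')=\p(A_n)=\p(C_n)$, which gives (\ref{eq:cauchy}).

By the Borel--Cantelli lemma, a.s.\ for all large $n$ the event $A_n$ occurs and $T_n$ does not depend on $n$. The limit $T$ is a finite natural stopping time. Let $n\to\infty$ in (\ref{eq:ind}). Bounded convergence gives $\mu P_T=\mu P_S$, and Fatou's lemma gives $\mu U_T\le\mu U_S$.\medskip

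\noindent\textbf{(ii) implies (i).} Suppose that $\mu$ is not forgetful, and take $G$, $n$, $u$ from Lemma \ref{lem:memory}. We first find an exit time at which the past can be guessed with conditional probability above $3/4$.

Let $\mathcal{H}_k=\sigma(V_k,\theta_{\sigma_k}X)$, where $\theta_\infty X$ is an extra point. These $\sigma$-fields increase by (\ref{eq:nested}). The cells $V_k$ determine $X_0$, and $X_t=\lim_kX_{\sigma_k+t}$ when $X_0$ is instantaneous. So $G\in\bigvee_k\mathcal{H}_k$ up to a null set, and $\p(G|\mathcal{H}_k)\to\ind_G$ a.s. Fix $k\ge n$ such that $\p(G|\mathcal{H}_k)>3/4$ with positive probability.

On $G$, the past $W_{\sigma_k}$ can be read from $\Phi(X_{\sigma_n+u})$, so it agrees with an $\mathcal{H}_k$-measurable variable. By the strong Markov property, on $\{\sigma_k<\infty\}$ the conditional law of $W_{\sigma_k}$ given $\mathcal{H}_k$ is its conditional law given $Y_k$. Hence there is a cell $V$ with the following property. Write $\sigma=\sigma^V$ and $\mathbb{Q}=\p(\cdot\,|X_0\in V,\sigma<\infty)$. Then on some event $\Lambda\in\sigma(X_\sigma)$ with $\mathbb{Q}(\Lambda)>0$, the $\mathbb{Q}$-conditional law of $W_\sigma$ given $X_\sigma$ has an atom of mass greater than $3/4$. For a natural $T$ the event $\{T<\sigma\}$ is determined by $W_\sigma$. Consequently
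\begin{equation}\label{eq:gap}
\mathbb{Q}(T\ge\sigma\,|\,X_\sigma)\notin[1/4,3/4]\quad\textrm{a.s.\ on }\Lambda .
\end{equation}

Let $S=\sigma\wedge\xi$, where $\xi$ equals $\varepsilon$ or $1/\varepsilon$ with probability $1/2$ each. It satisfies (\ref{eq:zeroone}), since a.s.\ $S>0$ if and only if $X_0\in V$. As $\varepsilon\to0$ we have $\mathbb{Q}(S=\sigma|X_\sigma)\to1/2$. Fix $\varepsilon$ such that this conditional probability lies in $[1/4,3/4]$ on a non-null part of $\Lambda$.

Suppose that a natural $T$ replaces $S$. Then $\mu U_T(E\setminus\overline V)=0$, and right-continuity forces $T\le\sigma$ a.s. Let $F=\{y:\p_y(\sigma=0)=1\}$. For a finite randomized $R\le\sigma$, (\ref{eq:terminal}) gives $\{R=\sigma\}=\{\sigma\circ\theta_R=0\}$. By the strong Markov property and the zero-one law, this event is a.s.\ equal to $\{X_R\in F\}$. So $(\mu P_R)|_F$ is the law of $X_\sigma$ on $\{R=\sigma\}$. Apply this to $T$ and $S$, and note that $T=S=\sigma=0$ a.s.\ on $\{X_0\notin V\}$. We obtain $\mathbb{Q}(T=\sigma|X_\sigma)=\mathbb{Q}(S=\sigma|X_\sigma)$, which contradicts (\ref{eq:gap}).\done

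\subsection{Selecting visits with a prescribed law}

Kellerer's duality theorem \cite{Ke} gives the following. \emph{Let $P$ and $\rho$ be probability measures on standard Borel spaces $\Omega'$ and $E$, and let $\Gamma\subset\Omega'\times E$ be analytic. Then the supremum of $\pi(\Gamma)$ over couplings $\pi$ of $P$ and $\rho$ equals the infimum of $P(A)+\rho(B)$ over Borel sets such that $\Gamma\subset(A\times E)\cup(\Omega'\times B)$.}

For a $(\G_t)$-optional set $O$ and a probability measure $\rho$ on $E$ put
$$c(O,\rho)=\inf_{B\textrm{ Borel}}\big\{\rho(E\setminus B)+\p(X_t\in B\textrm{ for some }t\in O)\big\}.$$
If $c(O,\rho)=0$, then some set of full $\rho$-measure is a.s.\ not visited during $O$. Indeed, take $\liminf B_n$ for sets $B_n$ whose values are summable.

\begin{lemma}\label{lem:section}
There is a randomized stopping time $R$ with $R\in O$ on $\{R<\infty\}$, such that $\mu P_R\le\rho$ and $\p(R<\infty)\ge c(O,\rho)/8$.
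\end{lemma}
\pf Let $\Omega'$ be the range space of $(\xi,X)$. Up to an evanescent set $O$ is Borel in $\re_+\times\Omega'$, so $\Gamma=\{(\omega,X_t(\omega)):(t,\omega)\in O\}$ is analytic. Kellerer's theorem gives a coupling $\pi$ of $\p$ and $\rho$ with $m:=\pi(\Gamma)\ge\frac23c(O,\rho)$. By the Jankov--von Neumann theorem there is a universally measurable $\tau$ on $\Gamma$ with $(\tau(\omega,y),\omega)\in O$ and $X_{\tau(\omega,y)}(\omega)=y$. Disintegrate $\pi=\p(d\omega)\pi_\omega(dy)$ and put
$$I_t(\omega)=\pi_\omega\{y:(\omega,y)\in\Gamma,\ \tau(\omega,y)\le t\}.$$
This increasing process is not adapted. It is carried by $O$ and satisfies $I_\infty\le1$, $\e I_\infty=m$ and $\e\int f(X_t)dI_t\le\rho(f)$ for Borel $f\ge0$.

Let $I^o$ be its dual optional projection. As $O$ and $f(X)$ are optional, $I^o$ is carried by $O$, $\e I^o_\infty=m$ and $\e\int f(X_t)dI^o_t\le\rho(f)$. The $L^2$ inequality for dual projections \cite[Ch.~VI]{DM} gives $\e(I^o_\infty)^2\le4\e I_\infty^2\le4m$. Let $\eta$ be an independent uniform variable on $(0,1)$ and $R=\inf\{t:I^o_t\ge\eta\}$. Given $(\xi,X)$, the law of $R$ on $\re_+$ is $d(I^o\wedge1)\le dI^o$. So $R\in O$ when it is finite, and $\mu P_R\le\rho$. Since $a\wedge1\ge\frac14(a-a^2/16)$ for $a\ge0$, we get $\p(R<\infty)=\e[I^o_\infty\wedge1]\ge3m/16$.\done

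\begin{lemma}\label{lem:marks}
Let $O$ be optional and let $\rho$ be a finite measure such that
$$\rho(B)\le\e\,\#\{t\in O:X_t\in B\}\quad\textrm{for all Borel }B.$$
Then there are randomized stopping times $R_1\le R_2\le\dots$ such that $\sum_j\mu P_{R_j}=\rho$, and the finite ones are distinct and belong to $O$.
\end{lemma}
\pf Consider the sets $M\subset O$ which are countable unions of graphs of randomized stopping times, on further independent extensions. The measure $m_M(B)=\e\,\#\{t\in M:X_t\in B\}$ is a countable sum of finite measures. It is thus the sum of a $\rho$-singular measure and of $h_M\rho$, with $0\le h_M\le\infty$. Countably many sets $M$ can be realized on one product extension, and taking their union increases $h_M$. So some $M$ maximizes $\int(h_M\wedge1)\,d\rho$.

Suppose that $\rho(h_M<1)>0$. Choose $B\subset\{h_M<1\}$, with $\rho(B)>0$, which is null for the singular part. If $B'\subset B$ and $\rho(B')=\rho(B)$, then $m_M(B')<\rho(B')$. By the hypothesis, $B'$ is visited during $O\setminus M$ with positive probability. Therefore $c(O\setminus M,\rho|_B/\rho(B))>0$. Adding to $M$ the graph provided by Lemma \ref{lem:section} strictly increases the integral, a contradiction.

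Hence $m_M\ge\rho$. Write $M$ as a disjoint union of graphs of stopping times $\tau_j$. Choose Borel functions $0\le p_j\le1$ with $\sum_jp_j\cdot\mu P_{\tau_j}=\rho$, and keep $\tau_j$ with probability $p_j(X_{\tau_j})$, using independent uniform variables. The number of times kept has finite mean, so they can be listed in increasing order.\done

\subsection{Proof of Theorem \ref{thm:main}}

For a randomized embedding $S$ let $\rho_S=\p(X_0\in\cdot\,,S=0)$. Then $\rho_S\le\mu\wedge\nu$, and
\begin{equation}\label{eq:split}
\mu N_S(B)=(\mu-\rho_S)(B)+\e\,\#\{t\in(0,S):X_t\in B\}.
\end{equation}
This proves the last assertion of the theorem. Since $\rho_S\le\nu$, we also have
\begin{equation}\label{eq:leave}
\p_x(S>0)>0\quad\textrm{for $\mu$-a.e.\ }x\in D.
\end{equation}
If $S$ is natural, the zero-one law turns (\ref{eq:leave}) into $\rho_S(D)=0$, and (\ref{eq:count}) follows from (\ref{eq:split}). This proves necessity. For sufficiency we need three lemmas, none of which assumes that $\mu$ is forgetful.

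\begin{lemma}\label{lem:thin}
Let $S$ be a randomized embedding and suppose that $\mu(B)>\mu N_S(B)$ for a Borel set $B\subset D$. Let $q\ge0$ and let $g>0$ be Borel. Then there are a compact thin $K\subset B$ and $\varepsilon>0$ such that $\mu(K)>\mu N_S(K)$ and $\varepsilon N^q(\cdot,K)\le U^qg$.
\end{lemma}
\pf The set $B$ is a.s.\ visited finitely often before $S$. By (\ref{eq:leave}), $\mu$-a.e.\ point of $B$ is therefore not regular for $B$. So the universally measurable function
$$\varphi(x)=\e_x\int_0^{T_B}\mathrm{e}^{-qt}g(X_t)\,dt$$
is positive $\mu$-a.e.\ on $B$. Choose $\varepsilon>0$ and a compact $K\subset B\cap\{\varphi\ge\varepsilon\}$ with $\mu(K)>\mu N_S(B)$. No point of $K$ is regular for $K$, so $K$ is thin.

Let $\tau_1=\inf\{t\ge0:X_t\in K\}$ and $\tau_{j+1}=\tau_j+T_K\circ\theta_{\tau_j}$. While finite, these times increase strictly and $X_{\tau_j}\in K$. As $T_K\ge T_B$, the strong Markov property gives
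$$\varepsilon\sum_j\e_x[\mathrm{e}^{-q\tau_j};\tau_j<\infty]\le U^qg(x).$$
If the right side is finite, the $\tau_j$ have no finite accumulation point, so they list all visits to $K$.\done

\begin{lemma}\label{lem:glue}
Let $\alpha,\beta,\gamma$ be finite measures and $S$ a finite randomized stopping time with $(\alpha+\gamma)P_S=\beta+\gamma$. Then, under $\p_\alpha$, there is a finite randomized $S'\ge S$ with $\alpha P_{S'}=\beta$ and $\alpha U_{S'}\le(\alpha+\gamma)U_S$.
\end{lemma}
\pf Let $f=d\gamma/d(\beta+\gamma)$. Run the process until $S$. If it is then at $y$, stop with probability $1-f(y)$. Otherwise apply $S$ to the shifted path with fresh randomization, and repeat. The starting measures of the successive rounds are $\alpha_0=\alpha$ and $\alpha_{j+1}=f\cdot\alpha_jP_S$. If $\sum_{j\le n}\alpha_j\le\alpha+\gamma$, then
$$\sum_{j\le n+1}\alpha_j\le\alpha+f\cdot(\alpha+\gamma)P_S=\alpha+\gamma.$$
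Hence $\bar\alpha=\sum_j\alpha_j\le\alpha+\gamma$. So there are a.s.\ finitely many rounds, each of finite length. Their total length $S'$ satisfies $\alpha U_{S'}=\bar\alpha U_S$ and $\alpha P_{S'}=(1-f)\cdot\bar\alpha P_S\le\beta$. The last inequality is an equality because $\alpha$ and $\beta$ have the same mass.\done

\begin{lemma}\label{lem:zero}
Let $S$ be a randomized embedding which satisfies (\ref{eq:count}). Then, for the initial measure $\alpha=\mu|_D$, there is a finite randomized $S'>0$ with $\alpha P_{S'}=\nu-\mu|_{E\setminus D}$ and $\alpha U_{S'}\le\mu U_S$.
\end{lemma}
\pf By Lemma \ref{lem:thin}, (\ref{eq:count}) holds for all Borel subsets of $D$. By (\ref{eq:split}), Lemma \ref{lem:marks} then applies to $\rho=\rho_S|_D$ and $O=\{t:0<t<S\}$. Let $R_1,R_2,\dots$ be the resulting times. Put $R_0=\infty$ on $\{S=0,X_0\in D\}$ and $R_0=0$ elsewhere. For each $j\ge0$ with $R_j<\infty$, consider the piece of path from $R_j$ to $R_j'=R_{j+1}\wedge S$.

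There are finitely many pieces. Their starting points have total law $(\mu-\rho)+\rho=\mu$, and their end points have total law $\rho+(\nu-\rho)=\nu$. Their total occupation measure is $\mu U_S$. Every piece which starts in $D$ has positive length. Lemma \ref{lem:pieces} therefore gives a randomized embedding $\tilde S$ of $\nu$ from $\mu$, with $\mu U_{\tilde S}=\mu U_S$ and $\tilde S>0$ on $\{X_0\in D\}$. Apply Lemma \ref{lem:glue} to $\tilde S$ with $\gamma=\mu|_{E\setminus D}$, which is dominated by $\nu$.\done

To finish the proof, use the time $S'$ of Lemma \ref{lem:zero} when $X_0\in D$, and stop at once otherwise. This stopping time replaces $S$ and satisfies (\ref{eq:zeroone}). By Theorem \ref{thm:pure} it can in turn be replaced by a natural one.\done

\subsection{Proof of Theorem \ref{thm:criteria}}

For $t,q\ge0$ and finite $S$ we have
$$\ind_{\{t<S\}}+\mathrm{e}^{-q(t-S)}\ind_{\{t\ge S\}}=\mathrm{e}^{-qt}+q\int_0^{S\wedge t}\mathrm{e}^{-q(t-s)}ds.$$
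Integrate, or sum, over the times $t$ at which $X$ is in a given set, and use the strong Markov property. For any embedding $S$ of $\nu$ this gives
\begin{align}
\mu U_S+\nu U^q&=(\mu+q\,\mu U_S)U^q,\label{eq:idU}\\
\mu N_S+\nu N^q&=(\mu+q\,\mu U_S)N^q.\label{eq:idN}
\end{align}
Together with the necessity of (\ref{eq:count}), these identities prove necessity in (a), with $q=0$, and in (c), with $q=1$ and $H=\mu U_T$.\smallskip

\emph{Sufficiency in (a).} Rost's theorem gives a randomized embedding $S$. Choose $g>0$ with $\mu Ug<\infty$. If (\ref{eq:count}) failed, then by Lemma \ref{lem:thin} it would fail for a set $K$ with $\mu N(K)<\infty$. For such a set, (\ref{eq:idN}) and (\ref{eq:transient}) give $\mu N_S(K)=\mu N(K)-\nu N(K)\ge\mu(K)$. So (\ref{eq:count}) holds, and Theorem \ref{thm:main} applies.\smallskip

\emph{Sufficiency in (c).} By (\ref{eq:poisson}) and Rost's theorem, there is a randomized $R$ with $\e_{\mu+H}[\mathrm{e}^{-R}f(X_R);R<\infty]=\nu(f)$. Let $S$ be the minimum of $R$ and an independent standard exponential time. Then
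$$(\mu+H)U_S=(\mu+H)U^1-\nu U^1=H,\qquad(\mu+H)P_S=\nu+H.$$
If $\mu\wedge\nu$ charges no thin set, Lemma \ref{lem:glue} with $\gamma=H$ and Theorem \ref{thm:main} finish the proof.

In general, after removing from $D$ a $(\mu+\nu)$-null set, we may assume that $D$ also serves for the pair $(\mu+H,\nu+H)$. Let $K\subset D$ be compact and thin, with $N^1(\cdot,K)$ bounded. Since $H$ is an occupation measure, $H(K)=0$. By (\ref{eq:idN}) for this pair, and by (\ref{eq:poissoncount}),
$$(\mu+H)N_S(K)=(\mu+H)N^1(K)-\nu N^1(K)\ge(\mu+H)(K).$$
By Lemma \ref{lem:thin} with $q=1$ and $g=1$, condition (\ref{eq:count}) holds for the pair. Lemma \ref{lem:zero} gives a strictly positive stopping time from $\mu|_D+H|_D$ to $(\nu-\mu|_{E\setminus D})+H|_D$. Lemma \ref{lem:glue} with $\gamma=H|_D$ then gives one from $\mu|_D$ to $\nu-\mu|_{E\setminus D}$, with occupation measure at most $H$. Stop at once off $D$ and apply Theorem \ref{thm:pure}.\smallskip

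\emph{Proof of (b).} If $T$ is a natural embedding, then $\{T=0\}=\{X_0\in C\}$ a.s.\ for some Borel $C$. For polar $B$ we have $\nu|_B=\mu|_{B\cap C}$. Thus $B\cap C$ and $B\setminus D$ differ by a $\mu$-null set, which gives (\ref{eq:recurrent}).

Conversely, assume (\ref{eq:recurrent}). The measures $\alpha=\mu|_D$ and $\beta=\nu-\mu|_{E\setminus D}$ have the same mass, which we may suppose positive, and $\beta$ charges no polar set. Normalize them and start the process from $\alpha$. Every set charged by $\beta$ is a.s.\ visited during $O=[1,\infty)$, so $c(O,\beta)=1$. Lemma \ref{lem:section} gives $R\ge1$ with $\alpha P_R\le\beta$, and an $n$ with $\p_\alpha(R\le n)\ge1/9$. Stop at $R$ if $R\le n$. Otherwise start again at time $n$, with the surviving mass as initial measure and the unfilled part of $\beta$ as target. The surviving mass is multiplied by at most $8/9$ in each round. We obtain a finite randomized $S\ge1$ with $\alpha P_S=\beta$. Stop at once off $D$ and apply Theorem \ref{thm:pure}.\done

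\subsection{Proof of Proposition \ref{prop:H}}
\label{sec:proofH}

(a) Take $\Phi$, $n$, $u$ from Lemma \ref{lem:memory} and let $h$ be the time component of $\Phi$. For a cell $V$ put $\sigma=\sigma^V$ and
$$\Theta=h(X_{\sigma+u})-\sigma-u,$$
with $\Theta=\infty$ if $\sigma=\infty$. By the lemma we can choose $V$ and $a>0$ such that $\p(\sigma>a,\Theta=0)>0$. By (\ref{eq:terminal}), $\Theta\circ\theta_t=\Theta+t$ for $t\le\sigma$. So $\varphi(y)=\p_y(\sigma>0,\Theta=a)$ satisfies $\e\varphi(X_a)>0$. Choose $\varepsilon>0$ and a compact $K\subset\{\varphi\ge\varepsilon\}$ with $\p(X_a\in K)>0$.

Suppose that some $y\in K$ is regular for $K$. Under $\p_y$, the times $\tau_j=\inf\{t\ge1/j:X_t\in K\}$ are positive and tend to $0$, and $\sigma>0$ a.s.\ by the zero-one law. The strong Markov property gives
$$\p_y(\Theta=a-\tau_j,\ \tau_j<\sigma)\ge\varepsilon\,\p_y(\tau_j<\sigma)\to\varepsilon.$$
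But $a-\Theta$ can equal only finitely many terms of a positive sequence tending to $0$, so the left side tends to $0$. Hence $K$ is thin.

(b) A non-polar thin set contains a non-polar compact set $B$. Let $m$ be a non-zero hitting distribution of $B$. It is carried by $B$, and it charges no polar set because $T_B>0$. Define $\varphi$ as in the proof of Lemma \ref{lem:thin}, with $q=0$, and choose a compact $K\subset B\cap\{\varphi\ge\varepsilon\}$ with $m(K)>0$. That proof shows that $N(\cdot,K)$ is bounded.

Let $\mu=m|_K/m(K)$. Let $S$ be independent of $X$, equal with probability $1/2$ each to $0$ or to an exponential time of rate $q$. Then $\nu=\mu P_S$ charges no polar set, so (\ref{eq:FF}) holds with $C=\emptyset$. As $\nu|_K=\mu/2$, we may take $D=K$. By (\ref{eq:idN}),
$$\mu N(K)-\nu N(K)=\mu N_S(K)=\tfrac12\,\mu N^q(K)\longrightarrow\tfrac12\quad\textrm{as }q\to\infty.$$
Since $\mu(K)=1$, the necessary condition (\ref{eq:transient}) fails for large $q$.\done

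\section{Closing remarks}

There are two reasons why an embedding may require randomization. The position may reveal the past, so that the path contains no spare randomness. Or the initial law may charge a thin set which too few other paths visit. Theorems \ref{thm:pure} and \ref{thm:main} show that there is no third reason.

Our results have three limitations. The stopping times are limits of successive corrections, and are not explicit like those of \cite{BLJ,DGPR,O}. For initial laws which are not forgetful we describe the naturally embeddable laws only in the case of Proposition \ref{prop:cp}. Finally, when none of the three cases of Theorem \ref{thm:criteria} applies, the criterion of Theorem \ref{thm:main} still refers to a randomized embedding.

\end{document}
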